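\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\epsilon}

\title{A short proof of the B\^ocher type theorems\\ for the fractional Laplacian with drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract}: We give a short proof of the B\^ocher type theorems of Li, Liu, Wu and Xu, which say that a nonnegative distributional supersolution for $(-\Delta)^s+\vec b\cdot\nabla+c$ on a punctured ball is a supersolution on the whole ball. An arbitrary test function $\varphi\ge0$ is replaced by a smoothed version of $(\varphi-\eps W)^+$, where $W$ is an explicit function with a pole at the origin. Convexity and dominated convergence then give the result, without regularity theory or Green functions. With another choice of $W$, the same argument allows a drift when $s\le\frac12$.

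\noindent{\bf Keywords}: fractional Laplacian, isolated singularity, B\^ocher theorem, Kato inequality.

\noindent{\bf MSC}: 35B09, 35A21, 35R11.

\section{Introduction}

The model for the results of this paper is a classical statement \cite{bocher,abr} about isolated singularities.

\smallskip
\noindent{\bf B\^ocher theorem}: {\em A nonnegative harmonic function $u$ on $B_1\setminus\{0\}\subset\R^n$, $n\ge2$, is integrable near the origin, and $-\Delta u=a\delta_0$ in $\D'(B_1)$ for some $a\ge0$.}
\smallskip

Brezis and Lions \cite{bl} extended it to differential inequalities, and Dupaigne and Ponce \cite{dp} replaced the origin by a set of zero capacity. For the fractional Laplacian without drift, a version is due to Li, Wu and Xu \cite{lwx}. Li, Liu, Wu and Xu \cite[Theorems 1.2 and 1.3]{llwx} then obtained the two theorems below. In all statements,
\begin{equation}\label{coef}
n\ge2,\qquad \|\vec b\|_{C^1(B_1)}+\|c\|_{L^\infty(B_1)}<\infty,
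\end{equation}
and $\mathcal L_{2s}$ is the space of functions $u$ with $\int_{\R^n}|u|(1+|x|^{n+2s})^{-1}dx<\infty$.

\begin{theorem}[B\^ocher theorem for the Laplacian]\label{t1}
Suppose that $0\le u\in L^1_{\rm loc}(B_1\setminus\{0\})$ and
\[
-\Delta u+\vec b\cdot\nabla u+cu\ge0\quad\text{in }\D'(B_1\setminus\{0\}).
\]
Then $u\in L^1_{\rm loc}(B_1)$, and there are a number $a\ge0$ and a Radon measure $\mu\ge0$ on $B_1$, with $\mu(\{0\})=0$, such that
\[
-\Delta u+\vec b\cdot\nabla u+cu=\mu+a\delta_0\quad\text{in }\D'(B_1).
\]
\end{theorem}

\begin{theorem}[B\^ocher theorem for the fractional Laplacian]\label{t2}
Let either $\frac12<s<1$, or $0<s<1$ and $\vec b\equiv0$. Suppose that $u\in\mathcal L_{2s}$, that $u\ge0$ in $B_1$, and that
\[
(-\Delta)^su+\vec b\cdot\nabla u+cu\ge0\quad\text{in }\D'(B_1\setminus\{0\}).
\]
Then there are a number $a\ge0$ and a Radon measure $\mu\ge0$ on $B_1$, with $\mu(\{0\})=0$, such that
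\[
(-\Delta)^su+\vec b\cdot\nabla u+cu=\mu+a\delta_0\quad\text{in }\D'(B_1).
\]
\end{theorem}

No sign is imposed on $u$ outside $B_1$. The proof in \cite{llwx} has four stages. The measure $\mu$ is shown to have finite mass near the origin. The remaining distribution is reduced to $a\delta_0+\vec d\cdot\nabla\delta_0$. Then $L^p$ regularity theory gives $\vec d=0$, and a potential estimate gives $a\ge0$. The recent work of Li, Wang and Xie \cite{lwxie} on $-\Delta+(-\Delta)^s$ follows the same stages. A different route, through probabilistic potential theory, was found by Klimsiak \cite{kl}; see also \cite{dk}. It applies to a wide class of L\'evy operators and to polar singular sets. In particular, for functions that are nonnegative on $\R^n$, it gives the following complement.

\begin{theorem}\label{t3}
Theorem \ref{t2} also holds for $0<s\le\frac12$ and every $\vec b$ as in \eqref{coef}.
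\end{theorem}

Our contribution is an elementary proof of these theorems. We show directly that the inequality holds for every nonnegative test function on $B_1$. The left side is then a nonnegative measure, which settles all four stages at once.

We first fix notation. For $0<s<1$ and $f\in\mathcal L_{2s}$ smooth near $x$,
\[
(-\Delta)^sf(x)=C_{n,s}\,{\rm P.V.}\!\int_{\R^n}\frac{f(x)-f(y)}{|x-y|^{n+2s}}\,dy,
\]
where $C_{n,s}>0$ is the usual constant. For $0<s\le1$ put
\[
L=(-\Delta)^s+\vec b\cdot\nabla+c,\qquad A=(-\Delta)^s-\vec b\cdot\nabla,\qquad q=c-\operatorname{div}\vec b,\qquad L^*=A+q,
\]
with $\vec b$ and $q$ taken to be zero outside $B_1$. The inequality $Lu\ge0$ in $\D'(\Omega)$ means that $\int u\,L^*\varphi\ge0$ whenever $0\le\varphi\in\D(\Omega)$. The integral is over $B_1$ if $s=1$. If $s<1$ it is over $\R^n$, and it converges because $|A\varphi|\le C(1+|x|^{n+2s})^{-1}$.

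For $0<r<1$, a \emph{barrier in $B_r$} is a continuous function $W:\R^n\to[0,+\infty]$ such that $W\in\mathcal L_{2s}$, $W(0)=+\infty$, and
\[
W\text{ is smooth and }AW\ge0\text{ in the open set }B_r\cap\{W<\infty\}.
\]
For Theorem \ref{t2}, $W$ will be a negative power of $|x|$. Fix a smooth convex function $F$ on $\R$ with $F=0$ on $(-\infty,1]$ and $F'=1$ on $[2,\infty)$. The whole proof rests on the next lemma.

\begin{lemma}\label{key}
Let $0<s\le1$, let $W$ be a barrier in $B_r$, and let $0\le\varphi\in\D(B_r)$. For $\eps>0$ set
\[
\varphi_\eps=\eps F\Big(\frac\varphi\eps-W\Big),\qquad\theta_\eps=F'\Big(\frac\varphi\eps-W\Big),
\]
both being zero where $W=\infty$. Then $\varphi_\eps,\theta_\eps\in\D(B_r\setminus\{0\})$, $0\le\theta_\eps\le1$ and $0\le\varphi_\eps\le\theta_\eps\varphi$. Moreover, with limits taken as $\eps\to0$,
\begin{enumerate}
\item[\rm(i)] a.e.\ on $\{\varphi>0\}$ we have $A\varphi_\eps\le\theta_\eps A\varphi$, $\ \theta_\eps\to1$ and $\varphi_\eps\to\varphi$;
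\item[\rm(ii)] a.e.\ on $\{\varphi=0\}$ we have $\theta_\eps=0$, $\ A\varphi\le A\varphi_\eps\le0$ and $A\varphi_\eps\to A\varphi$.
\end{enumerate}
\end{lemma}

The ingredients are well known. The convexity inequality behind (i) is that of Kato \cite{kato} for $s=1$ and of C\'ordoba and C\'ordoba \cite{cc} for $s<1$; we include its proof. Perturbing by $\eps$ times a superharmonic function with a pole is the classical way to remove polar sets \cite[Chapter 5]{ag}. Cutoffs that are convex functions of such a pole go back at least to \cite{bl}. The power and logarithmic barriers used below appear in \cite{llwx}, where a fixed cutoff is \emph{multiplied} by a mollification of $(1-(\eps/|x|)^\alpha)^+$, or of a variant, in order to bound the mass of $\mu$. What differs here is that an arbitrary test function is placed \emph{inside} the convex function. No product rule is then needed, and the cross terms that would be singular at the origin never arise.

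Section \ref{s2} derives the three theorems from Lemma \ref{key}, and Section \ref{s3} proves the lemma. Beyond basic real analysis, we quote only the formula \eqref{riesz} for the fractional Laplacian of a power.

\section{B\^ocher type theorems}\label{s2}

The following step is common to all three theorems.

\begin{proposition}\label{ext}
Let $u\in\mathcal L_{2s}$ if $0<s<1$, and $u\in L^1_{\rm loc}(B_1)$ if $s=1$. Suppose that $u\ge0$ in $B_1$ and $Lu\ge0$ in $\D'(B_1\setminus\{0\})$. If there is a barrier in some ball $B_r$, then $Lu=\mu+a\delta_0$ in $\D'(B_1)$, where $a\ge0$ and $\mu\ge0$ is a Radon measure on $B_1$ with $\mu(\{0\})=0$.
\end{proposition}

\begin{proof}
Let $0\le\varphi\in\D(B_r)$. By Lemma \ref{key}, $\varphi_\eps$ is an admissible test function on the punctured ball. Using (i) and the fact that $u\ge0$ on $\{\varphi>0\}$, we get
\[
0\le\int u\,L^*\varphi_\eps\le\int_{\{\varphi>0\}}u\,(\theta_\eps A\varphi+q\varphi_\eps)+\int_{\{\varphi=0\}}u\,A\varphi_\eps .
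\]
By (i) and (ii), both integrands on the right tend to $u\,L^*\varphi$ a.e., and both are dominated by the integrable function $|u|(|A\varphi|+|q|\varphi)$. Hence $\int u\,L^*\varphi\ge0$.

Thus $Lu\ge0$ in $\D'(B_r)$ as well as in $\D'(B_1\setminus\{0\})$. By a partition of unity, $Lu\ge0$ in $\D'(B_1)$. A nonnegative distribution is a nonnegative Radon measure, say $\nu$. Take $a=\nu(\{0\})$ and $\mu=\nu-a\delta_0$.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}

\begin{proof}
By Proposition \ref{ext}, it suffices to find a barrier and to show that $u$ is integrable near the origin.

\emph{Step 1.} Put $\ell=\log(1/|x|)$ and $W=(\ell^+)^{1/2}$. For $0<|x|<1$,
\[
-\Delta W=\frac{n-2}{2|x|^2\ell^{1/2}}+\frac1{4|x|^2\ell^{3/2}},\qquad|\nabla W|=\frac1{2|x|\ell^{1/2}}.
\]
Since $n\ge2$ and $|x|\ell\to0$ as $x\to0$, we have $AW\ge0$ in $B_r\setminus\{0\}$ for some $r\in(0,1)$. So $W$ is a barrier in $B_r$.

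\emph{Step 2.} Choose $0\le\varphi\in\D(B_r)$ equal to $|x|^2$ near the origin, and let $h=A\varphi+\|q\|_\infty\varphi$. There is $\rho\in(0,r)$ such that, in $B_\rho$, $\varphi=|x|^2$ and
\[
h=-2n-2\vec b\cdot x+\|q\|_\infty|x|^2\le-1.
\]
Lemma \ref{key} gives $L^*\varphi_\eps\le\theta_\eps h$ a.e., and therefore $\int u\,\theta_\eps h\ge0$. It follows that
\[
\int_{B_\rho}u\,\theta_\eps\le\|h\|_\infty\int_{B_r\setminus B_\rho}u<\infty.
\]
As $\theta_\eps\to1$ a.e.\ in $B_\rho$, Fatou's lemma yields $u\in L^1(B_\rho)$.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}

We recall that, for $0<s<1$, $0<\alpha\le n-2s$ and $x\ne0$,
\begin{equation}\label{riesz}
(-\Delta)^s|x|^{-\alpha}=\kappa_\alpha|x|^{-\alpha-2s},\qquad
\kappa_\alpha=4^s\,\frac{\Gamma(\frac{n-\alpha}2)\,\Gamma(\frac{\alpha+2s}2)}{\Gamma(\frac\alpha2)\,\Gamma(\frac{n-\alpha-2s}2)}.
\end{equation}
This is the classical formula for the Fourier transform of the Riesz kernels \cite[Chapter V, \S1]{stein}. Note that $\kappa_\alpha>0$ for $\alpha<n-2s$, and $\kappa_{n-2s}=0$.

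\begin{proof}
Fix $\alpha\in(0,n-2s)$ and let $W=|x|^{-\alpha}$, which belongs to $\mathcal L_{2s}$. By \eqref{riesz},
\[
AW\ge|x|^{-\alpha-2s}\big(\kappa_\alpha-\alpha\|\vec b\|_\infty|x|^{2s-1}\big)\qquad\text{for }x\ne0.
\]
If $s>\frac12$ or $\vec b\equiv0$, the right side is positive for small $|x|$. So $W$ is a barrier in a small ball, and Proposition \ref{ext} applies.
\end{proof}

\subsection{Proof of Theorem \ref{t3}}

This subsection is not needed for Theorems \ref{t1} and \ref{t2}. When $s\le\frac12$, the drift term may outweigh $(-\Delta)^s|x|^{-\alpha}$ near the origin, so we spread the pole along a flow line.

\begin{proof}
Again only a barrier is required. Take $M>0$ such that $|\vec b(x)|\le M$ and $|\vec b(x)-\vec b(y)|\le M|x-y|$ in $B_1$. Let
\[
\Phi(z)=|z|^{2s-n}+|z|^{3s-n}.
\]
Both exponents are negative. By \eqref{riesz}, $(-\Delta)^s\Phi=\kappa_{n-3s}|z|^{s-n}$ for $z\ne0$, with $\kappa_{n-3s}>0$. Also $|z||\nabla\Phi|\le2n|z|^{2s-n}$ for $0<|z|\le1$. Hence, for some $\rho\in(0,\frac12)$,
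\begin{equation}\label{Phi}
(-\Delta)^s\Phi(z)\ge M|z||\nabla\Phi(z)|\qquad\text{for }0<|z|<2\rho.
\end{equation}
For a small $T>0$, let $\gamma:[0,T]\to B_\rho$ solve $\gamma'=-\vec b(\gamma)$, $\gamma(0)=0$. Put $Z=\gamma([0,T])$ and
\[
W(x)=\int_0^T\Phi(x-\gamma(t))\,dt.
\]
Then $W\in\mathcal L_{2s}$ by Tonelli's theorem, and $W$ is smooth outside $Z$. Since $|\gamma(t)-\gamma(t_0)|\le M|t-t_0|$ and $n-2s\ge1$, we have $W=+\infty$ on $Z$. By Fatou's lemma, $W$ is also continuous at the points of $Z$, as a map into $[0,+\infty]$.

For $x\in B_\rho\setminus Z$, the distance $|x-\gamma(t)|$ is bounded below, so $A$ may be applied under the integral sign. With $z=x-\gamma(t)$, \eqref{Phi} gives
\[
(-\Delta)^s\Phi(z)-\vec b(x)\cdot\nabla\Phi(z)\ge-\vec b(\gamma(t))\cdot\nabla\Phi(z)=-\frac d{dt}\Phi(x-\gamma(t)).
\]
Integrating in $t$, we obtain $AW(x)\ge\Phi(x)-\Phi(x-\gamma(T))$. If $\gamma(T)=0$, the right side vanishes. Otherwise it is nonnegative for $|x|<\frac12|\gamma(T)|$, because $\Phi$ is radially decreasing. In both cases $W$ is a barrier in a small ball, and Proposition \ref{ext} applies.
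\end{proof}

\section{Construction of the test functions}\label{s3}

\begin{proof}[Proof of Lemma \ref{key}]
\emph{Step 1: support and convergence.} The functions $\varphi_\eps$ and $\theta_\eps$ vanish outside the compact set $\{\varphi\ge\eps(1+W)\}$. This set lies in $\{\varphi>0\}\cap\{W<\infty\}$, an open subset of $B_r\setminus\{0\}$ on which $W$ is smooth. So both functions belong to $\D(B_r\setminus\{0\})$, and both vanish near every zero of $\varphi$.

The choice of $F$ gives $0\le F'\le1$ and $(t-2)^+\le F(t)\le t^+F'(t)$. Since $W\ge0$, it follows that $0\le\theta_\eps\le1$ and
\[
\big(\varphi-\eps(W+2)\big)^+\le\varphi_\eps\le\theta_\eps\varphi.
\]
As $W<\infty$ a.e., we get $\varphi_\eps\to\varphi$ a.e., and $\theta_\eps\to1$ a.e.\ on $\{\varphi>0\}$.

\emph{Step 2: points where $\varphi>0$.} Let $\varphi(x)>0$ and $W(x)<\infty$. The function $g=\varphi-\eps W\in\mathcal L_{2s}$ is smooth near $x$, and $\varphi_\eps=\eps F(g/\eps)$. By the convexity of $F$,
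\[
\varphi_\eps(x)-\varphi_\eps(y)\le\theta_\eps(x)\big(g(x)-g(y)\big)\qquad\text{for a.e. }y\in\R^n.
\]
If $s<1$, multiply by $C_{n,s}|x-y|^{-n-2s}$ and take the principal value integral in $y$. This gives $(-\Delta)^s\varphi_\eps\le\theta_\eps(-\Delta)^sg$ at $x$. If $s=1$, the same inequality follows from $\Delta\varphi_\eps=\theta_\eps\Delta g+\eps^{-1}F''(g/\eps)|\nabla g|^2$. Since $\nabla\varphi_\eps=\theta_\eps\nabla g$, we conclude that, at $x$,
\[
A\varphi_\eps\le\theta_\eps(A\varphi-\eps AW)\le\theta_\eps A\varphi .
\]
This proves (i).

\emph{Step 3: points where $\varphi=0$.} At such a point $x$, both $\varphi$ and $\varphi_\eps$ attain their minimum value $0$, so their gradients vanish. If $s<1$, then
\[
A\varphi_\eps(x)=-C_{n,s}\int_{\R^n}\frac{\varphi_\eps(y)}{|x-y|^{n+2s}}\,dy,\qquad
A\varphi(x)=-C_{n,s}\int_{\R^n}\frac{\varphi(y)}{|x-y|^{n+2s}}\,dy.
\]
These integrals are finite because $0\le\varphi_\eps(y)\le\varphi(y)\le C\min\{1,|x-y|^2\}$. Now (ii) follows from this bound and dominated convergence.

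If $s=1$, then $A\varphi_\eps(x)=0$ by Step 1. Also $A\varphi=-\Delta\varphi=0$ a.e.\ on $\{\varphi=0\}$, since each set $\{\partial_i\varphi=0,\ \partial_{ii}\varphi\ne0\}$ is a smooth hypersurface and so has measure zero. Thus (ii) holds in this case too.
\end{proof}

\end{document}
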